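\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}

\renewcommand\labelenumi{(\textit{\roman{enumi}})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Kb}{\mathcal{K}^{\mathrm{b}}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\uw}{\underline{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title[Rouquier complexes and the quadratic relation]{Morphisms of Rouquier Complexes from the Quadratic Relation}
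\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Maltoni's theorem on the cohomological range of morphisms between standard Rouquier complexes, for any Coxeter system and any admissible realisation. It iterates one distinguished triangle, which lifts the quadratic relation of the Hecke algebra, and needs neither the path-dominance order nor a spectral sequence. A spectral sequence with Maltoni's first page is then obtained as a consequence.
\end{abstract}

\maketitle

\section*{Introduction}

Rouquier complexes \cite{Rou} lift the braid group of a Coxeter system $(W,S)$ to the homotopy category of the Hecke category $\HH$. The complexes $F_x$ attached to the positive lifts of the elements $x\in W$ categorify the standard basis of the Hecke algebra. For Weyl groups, the morphisms between them are related to extensions of Verma modules and to the cohomology of open Richardson varieties, see \cite{GL,RSW}. Maltoni \cite[Thm.\ 2.6.1]{Mal} recently proved that, for any Coxeter system:
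\begin{equation}\label{eq:main}
  \Hom^i(F_x,F_y)=0\quad\text{unless $x\le y$ and $d\le i\le \ell(y)-\ell(x)$,}
\end{equation}
where $d$ is the least dimension of the span of the roots along a path from $x$ to $y$ in the Bruhat graph. That proof starts from the calculus of diagrams with patches \cite{MalPat}, and from the theorem that the differential of the dg morphism complex is triangular for the path-dominance order on light leaves. One then identifies the diagonal blocks and computes the first page of the resulting spectral sequence.

In this paper we prove \eqref{eq:main} by decomposing the object $F_xF_y^{-1}$ rather than its morphism complex. The cone of $F_s\to F_s^{-1}$ is the Koszul complex of the root $\alpha_s$. Applied letter by letter, this shows that $F_xF_y^{-1}$ is an iterated extension of complexes $F_z$ tensored with Koszul complexes. Only the terms with $z=1$ have morphisms to the unit, and their Koszul complexes come from Bruhat paths. This gives \eqref{eq:main}. About $\HH$ we assume only two of its defining relations, the ordinary light leaves basis \cite{EW,Lib}, and the braid group relations which make Rouquier complexes well defined.

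Several of the ideas have a history. The triangle, and the homotopy which moves polynomials across $F_s$, are well known in link homology, see for example \cite{GH}. The induction follows Deodhar's recursion for distinguished subexpressions \cite{Deo}, whose geometric form is applied to extensions of standard sheaves in \cite[\S 4]{RSW}. The relation with Bruhat paths goes back to Dyer \cite{Dye}. Critical sequences and their Koszul complexes are taken from \cite{Mal}. Finally, the vanishing of morphisms from $F_z$ to the unit is a case of Rouquier's formula, proved in \cite{LW} and again in \cite{ARV,Mak,MalPat}. We prove it directly. We pair light leaves at a $U0$, as Maltoni does, but an induction on the position of the first missing strand takes the place of the triangularity theorem.

Section \ref{sec:setting} recalls the setting and Section \ref{sec:range} contains the whole proof. When the ground ring is not a field, the dimension in \eqref{eq:main} has to be measured over its residue fields: we show by an example that the rank over the fraction field would give a false statement. Section \ref{sec:ss} is not needed for the theorem. There we reverse the logic of \cite{Mal} and deduce the spectral sequences from \eqref{eq:main}.

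\section{The Hecke category and Rouquier complexes}\label{sec:setting}

\subsection{Notation}
Let $(W,S)$ be a Coxeter system, with length function $\ell$ and Bruhat order $\le$. The \emph{Bruhat graph} has an edge $w\to wt$ whenever $t$ is a reflection and $\ell(wt)>\ell(w)$. A \emph{Bruhat path} is a directed path in this graph. If there is one of length $g$ from $x$ to $y$, then $x\le y$ and $g\le\ell(y)-\ell(x)$. Recall from \cite[\S 4.4]{BB} that, if $a$ is the positive root of $t$ in the geometric representation, then:
\begin{equation}\label{eq:positive}
  \ell(wt)>\ell(w)\iff w(a)\text{ is positive.}
\end{equation}

Given $s_1,\dots,s_n\in S$ and $x\in W$, a \emph{01-sequence} $\eta\in\{0,1\}^n$ determines a \emph{stroll from $x$}, defined by $x_0=x$ and $x_i=x_{i-1}s_i^{\eta_i}$. Its \emph{endpoint} is $x_\eta:=x_n$. The entry $\eta_i$ is decorated by $U$ if $x_{i-1}s_i>x_{i-1}$, and by $D$ otherwise. When $x$ is not mentioned it is $1$.

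\subsection{Realisations and roots}
We fix an admissible realisation $\hh$, as in \cite{Mal}. This is a balanced realisation \cite[\S 3.1]{EW} over an integral domain $\Bbbk$, such that each coroot $\alpha_s^\vee:\hh^*\to\Bbbk$ is surjective. In particular $\hh^*$ is a free $\Bbbk$-module of finite rank, on which $s(\lambda)=\lambda-\langle\lambda,\alpha_s^\vee\rangle\alpha_s$. Let $R$ be its symmetric algebra, with $\hh^*$ in degree $2$.

For a reflection $t=wsw^{-1}$ put $\alpha_t=w(\alpha_s)$. Then $(1-t)\hh^*=\Bbbk\alpha_t$, so $\alpha_t$ is well defined up to a unit. The \emph{roots} of a Bruhat path $x\to xt_1\to\dots\to xt_1\cdots t_g$ are $\alpha_{t_1},\dots,\alpha_{t_g}$.

\begin{dfn}\label{dfn:d}
Let $x\le y$. If $\Bbbk$ is a field, let $d$ be the least dimension of the span of the roots of a Bruhat path from $x$ to $y$. In general, for a prime ideal $\pp\subset\Bbbk$ with residue field $\kappa(\pp)$, define $d_\pp$ in the same way using spans in $\kappa(\pp)\otimes_\Bbbk\hh^*$, and put $d=\min_\pp d_\pp$.
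\end{dfn}

\subsection{The Hecke category and light leaves}
Let $\HH$ be the diagrammatic Hecke category of $\hh$, see \cite{EW}. It has unit $\un$, generators $B_s$ and grading shift $(1)$. We write tensor products by juxtaposition. Morphism spaces include all polynomial degrees and are regarded as graded left $R$-modules. The two dots $\varepsilon_s:B_s\to\un$ and $\iota_s:\un\to B_s$ have degree $1$ and satisfy the barbell and sliding relations:
\begin{equation}\label{eq:relations}
  \varepsilon_s\iota_s=\alpha_s,\qquad
  \id_{B_s}\otimes\lambda-s(\lambda)\otimes\id_{B_s}=\langle\lambda,\alpha_s^\vee\rangle\,\iota_s\varepsilon_s\quad(\lambda\in\hh^*).
\end{equation}

Let $\uw=s_1\dots s_n$ be an expression. To each 01-sequence with endpoint $1$ one attaches, after some choices, a \emph{light leaf} $B_{s_1}\cdots B_{s_n}\to\un$.

\begin{thm}[{see \cite{Lib} and \cite[\S 6]{EW}}]\label{thm:leaves}
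For any choice of one light leaf per sequence, these maps are an $R$-basis of $\Hom(B_{s_1}\cdots B_{s_n},\un)$.
\end{thm}

We need just one feature of the construction, namely that at a $U0$ it ends the current strand with a dot. Deleting a zero together with its letter does not affect the rest of the stroll, so we have the following.
\begin{itemize}
\item[$(*)$] Suppose that $\eta_j$ is a $U0$. The dot on the $j$-th strand, followed by a light leaf for the expression and the sequence with the $j$-th entry deleted, is a light leaf for $\eta$.
\end{itemize}

\subsection{Rouquier complexes}
For bounded complexes $A,A'$ over $\HH$, let $\Hom^\bullet(A,A')$ be the dg morphism complex. We reserve the notation $\Hom^i(A,A')$ for its cohomology $\Hom_{\Kb(\HH)}(A,A'[i])$. Underlining the term in cohomological degree $0$, put:
\[
  F_s=\big(\underline{B_s}\xrightarrow{\varepsilon_s}\un(1)\big),\qquad
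  F_s^{-1}=\big(\un(-1)\xrightarrow{\iota_s}\underline{B_s}\big).
\]
For a braid expression $\uom=s_1^{e_1}\dots s_n^{e_n}$, with $e_i=\pm1$, put $F_{\uom}=F_{s_1}^{e_1}\cdots F_{s_n}^{e_n}$. In $\Kb(\HH)$ the complexes $F_s$ and $F_s^{-1}$ are mutually inverse and the $F_s$ satisfy the braid relations: see \cite{Rou}, and \cite{ARV} for the diagrammatic setting. So $F_z:=F_{s_1}\cdots F_{s_n}$ does not depend, up to isomorphism, on the reduced expression $s_1\dots s_n$ of $z\in W$, and:
\begin{equation}\label{eq:good}
  F_zF_s\cong F_{zs}\quad\text{if $zs>z$},\qquad\qquad F_zF_s^{-1}\cong F_{zs}\quad\text{if $zs<z$}.
\end{equation}

\section{Cohomological range of morphisms}\label{sec:range}

\subsection{Morphisms towards the unit}
We begin with the case $y=1$.

\begin{lem}\label{lem:unit}
If $z\ne1$, the complex $C=\Hom^\bullet(F_z,\un)$ is contractible.
\end{lem}

\begin{proof}
Let $s_1\dots s_n$ be a reduced expression for $z$. For $I\subset\{1,\dots,n\}$, let $B_I$ be the ordered product of the $B_{s_i}$ with $i\in I$, and let $m(I)$ be the least positive integer not in $I$. Up to shifts, $C=\bigoplus_I\Hom(B_I,\un)$. The differential of $\varphi:B_I\to\un$ is $\partial\varphi=\sum_{i\notin I}\pm\varphi\circ\varepsilon_i$, where $\varepsilon_i:B_{I\cup\{i\}}\to B_I$ is the dot on the strand of index $i$.

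By Theorem \ref{thm:leaves}, $C$ has a basis of light leaves $L_{I,E}:B_I\to\un$, where $E\subset I$ is the set of ones and $\prod_{i\in E}s_i=1$. Put $j=m(E)$. Since $z\neq1$ we have $j\le n$, so adding or removing $j$ from $I$ pairs off the basis. If $j\in I$, the entry of index $j$ is a $U0$, because $s_1\dots s_j$ is reduced. By $(*)$ we may then choose:
\[
  L_{I,E}=L_{I\smallsetminus\{j\},E}\circ\varepsilon_j .
\]
Let $P$ be the span of the other half of the basis, that is, of the $L_{I,E}$ with $m(E)\notin I$.

We show that $\Hom(B_I,\un)\subset P+\partial P$, by induction on $m(I)$. Take a basis element $L_{I,E}\notin P$, and put $j=m(E)$ and $J=I\smallsetminus\{j\}$. Then $L_{J,E}\in P$ and:
\[
  \partial L_{J,E}=\pm L_{I,E}+\sum_{i\notin I}\pm L_{J,E}\circ\varepsilon_i .
\]
The term of index $i$ has source $B_{J\cup\{i\}}$. Since $I$ contains $1,\dots,j$, we have $m(J\cup\{i\})=j<m(I)$. So the sum lies in $P+\partial P$ by induction, and hence so does $L_{I,E}$.

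Thus $(a,b)\mapsto a+\partial b$ is a surjection $P\oplus P\to C$ between free $R$-modules of the same finite rank. It is therefore bijective, and $a+\partial b\mapsto b$ is a contracting homotopy.
\end{proof}

\subsection{The quadratic relation}
For $\lambda\in\hh^*$ put $K(\lambda)=\big(\un(-1)\xrightarrow{\lambda}\underline{\un(1)}\big)$.

\begin{lem}\label{lem:skein}
In $\Kb(\HH)$ we have:
\begin{enumerate}
\item a distinguished triangle $F_s\to F_s^{-1}\to K(\alpha_s)\xrightarrow{+1}$, for all $s\in S$;
\item an isomorphism $F_zK(\lambda)\cong K(z(\lambda))F_z$, for all $z\in W$ and $\lambda\in\hh^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(\textit{i}) The identity of $B_s$ is a chain map $F_s\to F_s^{-1}$, with cone:
\[
  B_s\oplus\un(-1)\xrightarrow{\left(\begin{smallmatrix}\id&\iota_s\\-\varepsilon_s&0\end{smallmatrix}\right)}\underline{B_s\oplus\un(1)} .
\]
Cancelling the identity by Gaussian elimination leaves $K(\varepsilon_s\iota_s)=K(\alpha_s)$.

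(\textit{ii}) It is enough to treat $z=s$. The two sides are the cones of the maps $\id\otimes\lambda$ and $s(\lambda)\otimes\id$ from $F_s(-1)$ to $F_s(1)$. By \eqref{eq:relations}, $\langle\lambda,\alpha_s^\vee\rangle\iota_s$ is a homotopy between these maps.
\end{proof}

Tensor the triangle on the left with $F_z$, and apply (\textit{ii}) and \eqref{eq:good}. This gives distinguished triangles for the two products which \eqref{eq:good} does not cover:
\begin{align}
  F_{zs}\to F_zF_s^{-1}&\to K(z(\alpha_s))F_z\xrightarrow{+1}&&\text{if $zs>z$,}\label{eq:up}\\
  K(z(\alpha_s))F_z[-1]\to F_zF_s&\to F_{zs}\xrightarrow{+1}&&\text{if $zs<z$.}\label{eq:down}
\end{align}

\begin{dfn}
Fix $x\in W$ and $\uom=s_1^{e_1}\dots s_n^{e_n}$, and consider strolls from $x$. A 01-sequence $\eta$, with any endpoint, is \emph{critical} if $e_i=-1$ at each $U0$ and $e_i=+1$ at each $D0$. For each zero $\eta_i$ put $\gamma_i=x_{i-1}(\alpha_{s_i})$. Let $K_\eta$ be the tensor product with one factor $K(\gamma_i)$ for each $U0$ and one factor $K(\gamma_i)[-1]$ for each $D0$. Finally put:
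\[
  X_\eta=K_\eta F_{x_\eta},\qquad C_\eta=\Hom^\bullet(K_\eta,\un).
\]
\end{dfn}

So $C_\eta$ is the tensor product over $R$ of the complexes $R(-1)\xrightarrow{\gamma_i}R(1)$, placed in degrees $0,1$ for a $U0$ and in degrees $-1,0$ for a $D0$. As usual, we call the middle term of a distinguished triangle an \emph{extension} of the other two.

\begin{pro}\label{pro:expansion}
The complex $F_xF_{\uom}$ is an iterated extension of the $X_\eta$, with each critical $\eta$ occurring once.
\end{pro}

\begin{proof}
This is clear if $\uom$ is empty. Appending a letter $s^e$ preserves distinguished triangles and replaces $X_\eta$ by $K_\eta F_zF_s^e$, where $z=x_\eta$. In the cases of \eqref{eq:good}, the only critical continuation of $\eta$ is $(\eta,1)$, and this complex is $X_{(\eta,1)}$. In the other cases both continuations are critical, and by \eqref{eq:up} or \eqref{eq:down} it is an extension of $X_{(\eta,0)}$ and $X_{(\eta,1)}$.
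\end{proof}

\subsection{Bruhat paths}\label{sec:paths}
Now fix $x,y\in W$ and a reduced expression $s_1\dots s_n$ for $y^{-1}$. Take $\uom=s_1^{-1}\dots s_n^{-1}$, so that $F_{\uom}$ is inverse to $F_y$. Every zero of a critical sequence is then a $U0$.

\begin{lem}\label{lem:path}
Let $\eta$ be critical, with $g$ zeros and endpoint $1$. There is a Bruhat path of length $g$ from $x$ to $y$ whose roots have the same $\Bbbk$-span as the $x^{-1}(\gamma_i)$.
\end{lem}

\begin{proof}
Put $u_i=s_1\cdots s_i$ and $w_i=x_iu_i^{-1}$, so that $w_0=x$ and $w_n=y$. If $\eta_i=1$ then $w_i=w_{i-1}$. If $\eta_i=0$ then $w_i=w_{i-1}t_i$, with $t_i=u_{i-1}s_iu_{i-1}^{-1}$. In this case let $a$ be the simple root of $s_i$ in the geometric representation, and apply \eqref{eq:positive}. The root $u_{i-1}(a)$ of $t_i$ is positive, because $s_1\dots s_i$ is reduced. Its image $x_{i-1}(a)$ under $w_{i-1}$ is positive, because $\eta_i$ is a $U0$. So $w_{i-1}\to w_i$ is an edge, and these $g$ edges form a Bruhat path.

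In $\hh^*$ we have $x^{-1}(\gamma_i)=x^{-1}w_{i-1}(\alpha_{t_i})$, and $x^{-1}w_{i-1}$ is the product of the preceding reflections $t_j$. Hence $x^{-1}(\gamma_i)$ equals $\alpha_{t_i}$ plus a combination of the preceding $\alpha_{t_j}$, and the two spans agree.
\end{proof}

\subsection{The cohomological range}
Let $d$ and $d_\pp$ be as in Definition \ref{dfn:d}.

\begin{thm}\label{thm:main}
Let $x,y\in W$. If $x\not\le y$, then $\Hom^i(F_x,F_y)=0$ for all $i$. If $x\le y$, then:
\[
  \Hom^i(F_x,F_y)=0\quad\text{unless $d\le i\le\ell(y)-\ell(x)$.}
\]
More precisely, the localisation of $\Hom^i(F_x,F_y)$ at a prime $\pp\subset\Bbbk$ is zero for $i<d_\pp$.
\end{thm}

\begin{proof}
With $\uom$ as in \S\ref{sec:paths}, we have $\Hom^i(F_x,F_y)\cong\Hom^i(F_xF_{\uom},\un)$. By Proposition \ref{pro:expansion} and the long exact sequence, it is enough to prove each vanishing statement for $\Hom^i(X_\eta,\un)$, with $\eta$ critical. If $x_\eta\neq1$ all these groups vanish by Lemma \ref{lem:unit}, since $X_\eta$ is an iterated extension of shifts of $F_{x_\eta}$.

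Suppose that $x_\eta=1$ and that $\eta$ has $g$ zeros. Lemma \ref{lem:path} gives $x\le y$ and $g\le\ell(y)-\ell(x)$. Since $\Hom^\bullet(X_\eta,\un)$ is the Koszul complex $C_\eta$, which lies in degrees $0,\dots,g$, only the lower bound remains.

Localise $\Bbbk$ at $\pp$ (over a field this does nothing). By Lemma \ref{lem:path}, some $d_\pp$ of the forms $\gamma_i$ are independent modulo $\pp$. They are then part of a basis of $\hh^*$, that is, they are variables of the polynomial ring $R$. So their Koszul complex is quasi-isomorphic to a module placed in degree $d_\pp$. The other factors of $C_\eta$ form a bounded complex of free modules in nonnegative degrees. Hence $C_\eta$ has no cohomology in degrees below $d_\pp$. This proves the last statement, and the bound $i\ge d$ follows because a module whose localisations all vanish is zero.
\end{proof}

We also recover \cite[Cor.\ 2.6.2]{Mal}. Let $d(x,y)$ be the distance from $x$ to $y$ in the undirected Bruhat graph, which is the least number of reflections with product $x^{-1}y$.

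\begin{cor}\label{cor:weyl}
Let $W$ be a finite Weyl group and $\hh$ its reflection representation over a field of characteristic zero. Then $\Hom^i(F_x,F_y)=0$ unless $x\le y$ and $d(x,y)\le i\le\ell(y)-\ell(x)$.
\end{cor}

\begin{proof}
If $x^{-1}y=t_1\cdots t_g$, the image of $1-x^{-1}y$ on $\hh^*$ lies in the span of the $\alpha_{t_j}$. By Carter's lemma \cite[Lemma 2]{Car}, this image has dimension $d(x,y)$. So $d\ge d(x,y)$.
\end{proof}

\begin{exa}
The following two cases explain our reading of the words ``dimension'' and ``distance''. In both, exactly one critical sequence $\eta$ has endpoint $1$, so that $\Hom^i(F_x,F_y)\cong H^i(C_\eta)$.
\begin{enumerate}
\item Let $\Bbbk=\mathbb{Z}$ and $W=(\mathbb{Z}/2)^4$. Let $\hh=\hh^*$ have an orthonormal basis $a_1,\dots,a_4$, with simple roots and coroots $a_1\pm a_2$ and $a_3\pm a_4$. Take $x=1$ and $y$ the longest element. Then $C_\eta$ is the Koszul complex of the four simple roots. Up to a shift by two degrees, it is quasi-isomorphic to that of $(2a_1,2a_3)$ over $\mathbb{Z}[a_1,a_3]$, where the $1$-cocycle $(a_1,a_3)$ is not a coboundary. So $\Hom^3(F_x,F_y)\ne0$, although the roots of every path have rank $4$ over $\mathbb{Q}$.
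\item Let $W=S_4$ act on its reflection representation over $\mathbb{Q}$, with $r=(12)$, $s=(23)$, $t=(34)$. Take $x=s$ and $y=rstsr$. Then $\eta=01000$, and its forms $s(\alpha_r),\alpha_t,\alpha_s,\alpha_r$ span a space of dimension $3$. So $\Hom^3(F_x,F_y)\neq0$. But $x^{-1}y=(23)(14)$, and neither $x(23)=1$ nor $x(14)=w_0$ lies between $x$ and $y$. Hence every Bruhat path from $x$ to $y$ has length $4$, and the directed distance cannot be used in Corollary \ref{cor:weyl}.
\end{enumerate}
\end{exa}

\section{Spectral sequences}\label{sec:ss}

\subsection{The path-dominance filtration}
Let $x$ and $\uom$ be arbitrary again. In the \emph{path-dominance order}, $\eta\le\theta$ if each term of the stroll of $\eta$ is less than or equal to the corresponding term for $\theta$.

A \emph{twisted sum} of complexes $A_\eta$, indexed by a finite poset, is a complex $\bigoplus A_\eta$ with differential $\partial+a$. Here $\partial$ is the sum of the given differentials, and the component $a_{\theta\eta}:A_\eta\to A_\theta$ is zero unless $\eta<\theta$. We use the homological perturbation lemma in the following form: if $A_\eta\simeq A'_\eta$ for all $\eta$, then every twisted sum of the $A_\eta$ is homotopy equivalent to a twisted sum of the $A'_\eta$ over the same poset. See \cite{Mar} and \cite[\S 4]{Hog}.

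\begin{pro}\label{pro:twisted}
The complex $F_xF_{\uom}$ is homotopy equivalent to a twisted sum of the $X_\eta$, with $\eta$ critical, for the path-dominance order. The complex $\Hom^\bullet(F_xF_{\uom},\un)$ is homotopy equivalent to a twisted sum of the $C_\eta$, with $\eta$ critical and $x_\eta=1$, for the opposite order.
\end{pro}

\begin{proof}
The second statement follows from the first, by Lemma \ref{lem:unit} and the perturbation lemma. For the first we repeat the induction of Proposition \ref{pro:expansion}. In both \eqref{eq:up} and \eqref{eq:down}, the connecting map goes from the term with the smaller endpoint to the other. So appending a letter gives a twisted sum for the following order $\prec$, where a prime deletes the last entry: $\eta\prec\theta$ if $\eta'<\theta'$, or if $\eta'=\theta'$ and $x_\eta<x_\theta$. It remains to remove the nonzero components $a_{\theta\eta}$ with $x_\eta\not\le x_\theta$, which we call \emph{bad}.

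Number the sequences compatibly with $\prec$, and define the \emph{width} of $a_{\theta\eta}$ as the difference of the two numbers. Take a bad $a_{\theta\eta}$ of least width. Every product $a_{\theta\zeta}a_{\zeta\eta}$ is zero: otherwise its factors, having smaller width, would give $x_\eta\le x_\zeta\le x_\theta$. So $(\partial+a)^2=0$ shows that $a_{\theta\eta}$ is a cycle in $\Hom^\bullet(X_\eta,X_\theta)$. This complex is acyclic by the first assertion of Theorem \ref{thm:main}. Hence $a_{\theta\eta}=\partial b-b\partial$ for some $b:X_\eta\to X_\theta$ of degree $0$. Conjugation by $1+b$ replaces $a$ with $a-a_{\theta\eta}+ba-ab$. The new terms respect $\prec$ and have larger width, so finitely many such steps remove all bad components.
\end{proof}

Take $x=1$. An integer-valued function $f$ on the critical sequences with endpoint $1$ is \emph{path-dominant} if $\eta<\theta$ implies $f(\eta)>f(\theta)$.

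\begin{cor}
For every braid expression $\uom$ and every path-dominant function $f$, there is a spectral sequence:
\[
  E_1^{p,q}=\bigoplus_{f(\eta)=p}H^{p+q}(C_\eta)\ \Longrightarrow\ \Hom^{p+q}(F_{\uom},\un).
\]
\end{cor}

\begin{proof}
In the second twisted sum of Proposition \ref{pro:twisted}, the $C_\eta$ with $f(\eta)\ge p$ form a subcomplex, and there are no components between distinct terms with the same value of $f$.
\end{proof}

These are the first page and the abutment of \cite[\S 2.5]{Mal}. We do not compare the differentials of the two constructions.

\subsection{Soergel modules}
The application to Verma modules in \cite[\S 3.5]{Mal} rests on a spectral sequence for $\Bbbk\otimes_R\Hom^\bullet(F_x,F_y)$, which degenerates at the second page. A complex with the terms of its first page can be obtained directly. Let $x\le y$, and let $h\in\{0,1\}$ have the parity of $\ell(y)-\ell(x)$. Write $\widetilde R_{x,y}(u)=\sum_g r_gu^g$ for the usual $\widetilde R$-polynomial \cite[\S 5.3]{BB}.

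\begin{cor}
The complex $\Bbbk\otimes_R\Hom^\bullet(F_x,F_y)$ is homotopy equivalent to a complex $\bigoplus_{p,q}\overline E^{p,q}$ whose differential maps $\overline E^{p,q}$ to $\overline E^{p+1,q}$. The term $\overline E^{p,q}$ lies in cohomological degree $p+q$ and is a sum of $r_{2p+h}\binom{2p+h}{p+q}$ copies of $\Bbbk(2q-h)$.
\end{cor}

\begin{proof}
Take $\uom$ as in \S\ref{sec:paths}. Let $N_{x,y}(u)$ count the critical sequences with endpoint $1$ by their number of zeros. We have $N_{x,1}=\delta_{x,1}$. Removing the first letter $s$, for which $ys<y$, gives $N_{x,y}=N_{xs,ys}$ if $xs<x$, and $N_{x,y}=N_{xs,ys}+uN_{x,ys}$ otherwise. This is the recursion for $\widetilde R_{x,y}$, so there are $r_g$ sequences with $g$ zeros.

Tensoring on the right with $F_{\uom}$ is $R$-linear, so it gives a quasi-isomorphism $\Hom^\bullet(F_x,F_y)\to\Hom^\bullet(F_xF_{\uom},\un)$ of bounded complexes of free $R$-modules, hence a homotopy equivalence. Now apply $\Bbbk\otimes_R-$ to Proposition \ref{pro:twisted}. A sequence with $g$ zeros contributes $\binom gj$ copies of $\Bbbk(2j-g)$ in degree $j$, and $g\equiv h\pmod 2$ by Lemma \ref{lem:path}. Write $g=2p+h$ and $j=p+q$, so that $2j-g=2q-h$. The differential preserves the polynomial degree and raises $j$ by one. Hence it fixes $q$ and raises $p$ by one.
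\end{proof}

\begin{rmk}
This argument does not need the number of zeros to be path-dominant, as is asserted in \cite[Ex.\ 2.5.3]{Mal}. An example of Dudas \cite{Dud} shows that this can fail. In type $B_3$, with $t_1t_2$ of order $4$, take the negative lift of $t_3t_2t_1t_2t_3t_2t_1t_2$. The critical sequences $01010101<01100011$ both have endpoint $1$ and four zeros.
\end{rmk}

\end{document}
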